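\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage[hidelinks]{hyperref}
\title{Spectra of unions of intervals have subexponential period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
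We prove that a spectrum of a union of \(n\) intervals consists of at most \(\exp(n^{1/2+o(1)})\) cosets of its least period, and that more than \(\exp(n^{1/3})\) cosets can occur. The previous upper bound was doubly exponential. The argument combines an integrality property of power sums, an estimate for the denominators of the frequencies of the spectrum, and an entropy inequality for the endpoints. We also bound the period of the spectra of an arbitrary bounded measurable subset of the line, and show that a spectral union of \(n\) intervals is a lattice multitile of level at most \(n^{O(\log n)}\).
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Fuglede conjectured that a set has an orthogonal basis of exponentials exactly when it tiles by translations \cite{fuglede}. On the real line the basic structural fact about such a basis is that its set of frequencies, the spectrum, is periodic. This was proved for finite unions of intervals by Bose and Madan \cite{bose-madan}, again by Kolountzakis \cite{kolountzakis}, and for all bounded measurable sets by Iosevich and Kolountzakis \cite{ik}. If a set of measure \(L\) has a spectrum with least period \(h^{-1}\), then the spectrum consists of \(k=L/h\) cosets of \(h^{-1}\Z\), and \(k\) is the size of the finite problem to which spectrality reduces. Spectral unions of two and of three intervals tile, by theorems of \L aba \cite{laba} and Shi \cite{shi}. Bell's proofs for four and five intervals \cite{bell-four,bell-few} pass through the bounds \(k\le 4\) and \(k\le 5\). Let \(K(n)\) be the largest value of \(k\) over all spectra of all unions of at most \(n\) bounded intervals.

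\begin{theorem}
\label{thm:main}
There are absolute constants \(c,C>0\) such that, for all sufficiently large \(n\),
\[
c\,n^{1/3}(\log n)^{2/3}\le\log K(n)\le n^{1/2}\,e^{C\sqrt{\log n}}.
\]
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:assembly}, once its ingredients are in place. Bell left open whether \(K(n)\le n\) \cite[Remark~10.1]{bell-four}. He then found eight intervals with twelve cosets, and proved that \(k\) always divides
\[
\lcm\bigl(1,2,\ldots,\lfloor(n+2)^{(n+2)/2}/2^{n+1}\rfloor\bigr)
\]
\cite[Theorems~D and~E]{bell-few}. So the growth of \(K(n)\) was known only to lie between linear and doubly exponential. Theorem~\ref{thm:main} shows that it is neither polynomial nor exponential. We do not determine the exponent, which lies between \(1/3\) and \(1/2\).

Bell's bound comes from linear relations among the subset sums of the lengths, and so it needs finitely many intervals. The first half of our argument uses only the fact that a set of positive measure overlaps its small translates. It gives a quantitative form of the Iosevich--Kolountzakis theorem.

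\begin{theorem}
\label{thm:effective}
Let \(\Omega\subset\R\) be a bounded measurable set of measure \(L>0\), and let \(M\ge 2\) be such that
\begin{equation}
\label{eq:overlap}
\lvert\Omega\cap(\Omega+t)\rvert>0\qquad\text{whenever }\lvert t\rvert<L/M.
\end{equation}
Then every spectrum of \(\Omega\) satisfies \(\log k\le CM\log M\). For every sufficiently large \(M\) there is a set satisfying \eqref{eq:overlap} which has a spectrum with \(\log k\ge c\sqrt{M\log M}\). The constants \(c,C>0\) are absolute.
\end{theorem}

Every bounded set of positive measure satisfies \eqref{eq:overlap} for some \(M\), because the overlap is continuous in \(t\). A set containing an interval of length \(L/M\) satisfies it regardless of the rest of the set. In particular a union of at most \(n\) intervals satisfies it with \(M=n\).

A spectrum with \(k\) cosets makes \(\Omega\) a \(k\)-fold multitile by \(h\Z\), and the inequality \(k\le n\) would have given a lattice multitiling of level at most \(n\). Although that inequality fails badly, its geometric consequence nearly survives.

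\begin{theorem}
\label{thm:level}
Let \(n\ge 2\), and let \(\Omega\) be a spectral union of at most \(n\) bounded intervals, of measure \(L\). There is a positive integer \(\ell\le n^{C\log n}\), with \(C\) absolute, such that
\[
\sum_{j\in\Z}1_\Omega(x+jL/\ell)=\ell\qquad\text{for almost every }x\in\R.
\]
\end{theorem}

The three upper bounds have a common source. One period of the spectrum is a set \(S\) of \(k\) points on the circle, which by a theorem of Fu and Song \cite{fu-song} may be taken to be roots of unity. Condition \eqref{eq:overlap} makes the power sums of \(S\) vanish at all positive exponents below \(k/M\). If the power sum at \(g\) is nonzero while those at the proper divisors of \(g\) vanish, then it is \(g\) times an algebraic integer. It is therefore large on average over its conjugates, and this forces \(S\) to be dense in cosets of the subgroup of order \(g\). Orthogonality then forces most of \(g\) to divide \(k\). The outcome is Proposition~\ref{prop:mean}: if an exponent \(m\) is drawn at random, with weight the squared modulus of the power sum, then the denominator of \(m/k\) has mean logarithm \(O(\log M)\).

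Thus rotation by \(1/p\) almost preserves \(S\) for most primes \(p\) dividing \(k\). It cannot preserve \(S\) exactly, since the period is least. Let \(\varepsilon_p\) be the proportion of \(S\) that it moves out of \(S\). A Vandermonde argument gives \(\varepsilon_p>1/(2M)\), and Theorem~\ref{thm:effective} follows. This comparison of a total with a smallest term is modeled on the bound of Nisan and Szegedy \cite{nisan-szegedy} for the number of variables on which a Boolean function of low degree depends. For a union of intervals more is true. The prime \(p\) needs at least \(1/(2\varepsilon_p)\) disjoint pairs of endpoints, and an entropy inequality shows that different primes cannot share many of them. This produces the square root in Theorem~\ref{thm:main}.

The lower bounds come from translating disjoint arithmetic progressions inside the spectrum \(\Z\) of a fundamental domain. The construction is of the type introduced by Di\c{t}\u{a} for Hadamard matrices \cite{dita}, and it extends the gluing behind Bell's eight-interval example. The exponent \(1/3\) also occurs in the work of Bir\'o \cite{biro} and Steinberger \cite{steinberger} on periods of tilings of the integers, where the parameter is the diameter of the tile.

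Section~\ref{sec:fiber} recalls the reduction to finite spectral pairs. Section~\ref{sec:minimal} proves the integrality and density statements. Section~\ref{sec:mean} estimates the mean denominator and bounds the period of a general spectral set. Section~\ref{sec:level} proves Theorem~\ref{thm:level}. Section~\ref{sec:single} bounds every denominator for a union of intervals, and Section~\ref{sec:endpoints} counts endpoints. Section~\ref{sec:long} constructs spectra with long periods. Section~\ref{sec:assembly} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:effective}, and Section~\ref{sec:remarks} describes what is left open.

\section{Fibers and frequencies}
\label{sec:fiber}

We write \(e(x)=e^{2\pi ix}\), and \(H_d=d^{-1}\Z/\Z\) for the subgroup of order \(d\) of \(\R/\Z\). The letters \(p\) and \(q\) denote primes, and \(v_q\) is the \(q\)-adic valuation. The constants \(c,C,C_1,C_2,\ldots\) and the implied constants are absolute.

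\begin{definition}
\label{def:pair}
A set \(\Lambda\subset\R\) is a \emph{spectrum} of a bounded measurable set \(\Omega\) of positive measure when the functions \(e(\lambda x)\), \(\lambda\in\Lambda\), form an orthogonal basis of \(L^2(\Omega)\). For finite sets \(A\subset\Z\) and \(S\subset\R/\Z\) put
\[
\hA(\xi)=\sum_{a\in A}e(a\xi),\qquad \hS(m)=\sum_{s\in S}e(ms).
\]
The pair \((A,S)\) is a \emph{spectral pair} when \(\lvert A\rvert=\lvert S\rvert\) and \(\hA\) vanishes on \((S-S)\setminus\{0\}\). The square matrix \((e(as))\) is then a multiple of a unitary matrix, so \(\hS\) vanishes on \((A-A)\setminus\{0\}\).
\end{definition}

The following theorem contains everything we need from the literature on spectral sets. Part (i) is due to Iosevich and Kolountzakis \cite{ik}. Parts (i) and (ii) are stated in this form in \cite[Theorems~2.4 and~2.5]{bell-four}. Part (iii) is \cite[Theorem~1.2]{fu-song}; see also \cite[Theorem~6.1]{bell-four}.

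\begin{theorem}
\label{thm:known}
Let \(\Lambda\) be a spectrum of a bounded measurable set \(\Omega\subset\R\) of measure \(L>0\).
\begin{enumerate}
\item[\rm (i)] The periods of \(\Lambda\) form a group \(h^{-1}\Z\) with \(h>0\). The set \(S=h\Lambda\bmod 1\) has \(k=L/h\) elements, and \(S+\theta\neq S\) for every nonzero \(\theta\in\R/\Z\).
\item[\rm (ii)] For almost every \(x\in\R\), the fiber \(A_x=\{j\in\Z:x+jh\in\Omega\}\) forms a spectral pair with \(S\).
\item[\rm (iii)] \(S-S\subset\Q/\Z\).
\end{enumerate}
\end{theorem}

From here to the end of Section~\ref{sec:endpoints}, \(\Omega\) satisfies \eqref{eq:overlap} with \(M\ge 2\), and \(\Lambda\), \(h\), \(k\), \(S\) are as in Theorem~\ref{thm:known}. We translate \(\Lambda\) so that \(0\in S\), and fix a multiple \(N\) of \(k\) with \(S\subset H_N\). We also fix a fiber \(A\) that forms a spectral pair with \(S\). Galois conjugation shows that the vanishing of \(\hS(m)\) depends only on \(\gcd(m,N)\), and that the vanishing of \(\hA(\xi)\) at a rational \(\xi\) depends only on the order of \(\xi\).

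\begin{lemma}
\label{lem:gap}
One has \(\hS(j)=0\) for \(0<j<k/M\).
\end{lemma}

\begin{proof}
Here \(jh<L/M\), so \(\Omega\cap(\Omega+jh)\) has positive measure. Hence \(j\in A_x-A_x\) for a set of \(x\) of positive measure, and one of these fibers forms a spectral pair with \(S\).
\end{proof}

\begin{definition}
\label{def:frequency}
A \emph{frequency} is an integer \(m\) with \(\hS(m)\neq 0\). The \emph{denominator} of an integer \(m\) is \(\den(m)=k/\gcd(m,k)\). Both notions depend only on \(m\) modulo \(N\). The \emph{random frequency} is the random element \(X\) of \(\Z/N\Z\) with
\[
\Prob(X=m)=\frac{\lvert\hS(m)\rvert^2}{Nk}.
\]
\end{definition}

These probabilities sum to one by Parseval's identity. Expanding the square gives
\begin{equation}
\label{eq:rho}
\Exp\,e(X\xi)=\rho(\xi):=\frac{\lvert S\cap(S+\xi)\rvert}{k},\qquad\xi\in H_N.
\end{equation}
For a divisor \(d\) of \(N\), averaging over \(H_d\) gives
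\begin{equation}
\label{eq:density}
\Prob(d\mid X)=\frac1d\sum_{\xi\in H_d}\rho(\xi)=\frac1{dk}\sum_{B}\lvert S\cap B\rvert^2,
\end{equation}
where \(B\) runs through the cosets of \(H_d\) in \(H_N\). Thus \(\Prob(d\mid X)\) is the mean density of \(S\) in the coset of \(H_d\) through a random point of \(S\).

\section{Minimal frequencies}
\label{sec:minimal}

A positive divisor \(g\) of \(N\) is a \emph{minimal frequency} when it is a frequency and none of its proper divisors is one. If \(m\) is a frequency, so is \(\gcd(m,N)\). Hence every frequency is a multiple of a minimal one. By Lemma~\ref{lem:gap}, every minimal frequency is at least \(k/M\).

\begin{lemma}
\label{lem:integral}
If \(g\) is a minimal frequency, then \(\hS(g)/g\) is an algebraic integer. Consequently the mean of \(\lvert\hS(ug)\rvert^2\) over the units \(u\) of \(\Z/N\Z\) is at least \(g^2\).
\end{lemma}

\begin{proof}
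We use the classical Witt coordinates of a power series. Matching one coefficient at a time gives a formal identity
\[
\prod_{s\in S}\bigl(1-e(s)z\bigr)=\prod_{j\ge 1}(1-c_jz^j),\qquad c_j\in\Z[e(1/N)].
\]
Its logarithmic derivative reads
\[
\hS(m)=\sum_{j\mid m}j\,c_j^{m/j},\qquad m\ge 1.
\]
Since \(\hS\) vanishes at the proper divisors of \(g\), induction on \(j\) shows that \(c_j=0\) for each of them. Therefore \(\hS(g)=gc_g\). The numbers \(\hS(ug)/g\) are the conjugates of the nonzero algebraic integer \(c_g\). Their product is a nonzero integer, and the inequality of the arithmetic and geometric means gives the last assertion.
\end{proof}

The units may be a very thin subset of \(\Z/N\Z\), since nothing limits the number of primes dividing \(N\). The next proof shows that only the primes up to about \(2M^2\) matter.

\begin{proposition}
\label{prop:dense}
There is an absolute constant \(C_1\ge 3\) such that, with \(R=C_1M\log M\), every minimal frequency \(g\) satisfies \(\Prob(g\mid X)\ge 1/R\).
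\end{proposition}

\begin{proof}
Let \(\mu\) be the distribution of \(gs\), for \(s\) uniform in \(S\), and let \(\widehat\mu(u)=\hS(ug)/k\) be its Fourier transform. By \eqref{eq:density},
\[
\Prob(g\mid X)=\frac kg\sum_\eta\mu(\eta)^2,
\]
and \(\sum_\eta\mu(\eta)^2\) is the mean of \(\lvert\widehat\mu\rvert^2\) over \(\Z/N\Z\).

Put \(y=\lceil 2M^2\rceil\). Let \(\mathcal U\) be the group of units of \(\Z/N\Z\), and let \(\mathcal U'\) be the set of residues not divisible by any prime \(p\le y\) that divides \(N\). Fix \(\xi\in H_N\). By the Chinese remainder theorem, the means of \(e(u\xi)\) over \(\mathcal U\) and over \(\mathcal U'\) are products of local means, one for each prime factor of \(N\). If no prime \(p>y\) divides the order of \(\xi\), the two products agree. If such a prime exists, its local mean is \(0\) for \(\mathcal U'\), and is \(0\) or \(-1/(p-1)\) for \(\mathcal U\). In either case the two means differ by at most \(1/y\).

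The function \(\lvert\widehat\mu(u)\rvert^2\) is a convex combination of the functions \(e(u\xi)\). By Lemma~\ref{lem:integral}, its mean over \(\mathcal U'\) is therefore at least
\[
(g/k)^2-1/y\ge\tfrac12(g/k)^2,
\]
where we used \(g/k\ge 1/M\). By Mertens' estimate, \(\lvert\mathcal U'\rvert/N\ge\prod_{p\le y}(1-1/p)\ge c/\log M\). Hence
\[
\Prob(g\mid X)\ge\frac kg\cdot\frac{c}{\log M}\cdot\frac12\Bigl(\frac gk\Bigr)^2\ge\frac{c}{2M\log M}.\qedhere
\]
\end{proof}

\section{The mean denominator}
\label{sec:mean}

A minimal frequency is comparable to \(k\) in size. We now show that it is close to being a divisor of \(k\). Call a prime power \(q^j\), \(j\ge 1\), \emph{regular} when \(\hA(q^{-j})=0\), and \emph{singular} otherwise. For an integer \(m\), let \(\beta_q(m)\) be the number of singular powers of \(q\) that divide \(\gcd(m,N)\).

At most \(v_q(k)\) powers of \(q\) are regular. This is the familiar count behind the first condition of Coven and Meyerowitz \cite{coven-meyerowitz}. Each regular power contributes a cyclotomic factor \(\Phi_{q^j}\) to the Laurent polynomial \(\sum_{a\in A}z^a\), whose value at \(1\) is \(k\), and \(\Phi_{q^j}(1)=q\).

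\begin{lemma}
\label{lem:singular}
If \(q^j\) divides \(N\), then \(\Prob(q^j\mid X)\le q^{-\beta_q(q^j)}\). If \(g\) is a minimal frequency, then \(q^{\beta_q(g)}\le R\) for every prime \(q\), and every multiple \(m\) of \(g\) satisfies
\begin{equation}
\label{eq:denbound}
\den(m)\le M\prod_{q\le R}q^{\beta_q(g)}.
\end{equation}
\end{lemma}

\begin{proof}
If \(q^i\) is singular, then \(S-S\) has no element of order \(q^i\). For such a divisor of \(N\), formula \eqref{eq:density} gives
\[
\Prob(q^i\mid X)=q^{-1}\,\Prob(q^{i-1}\mid X).
\]
For a regular power one has \(\Prob(q^i\mid X)\le\Prob(q^{i-1}\mid X)\). Induction on \(i\) gives the first assertion. Together with Proposition~\ref{prop:dense}, it gives
\[
1/R\le\Prob(g\mid X)\le q^{-\beta_q(g)}.
\]
In particular \(\beta_q(g)=0\) for \(q>R\). Each power of \(q\) dividing \(g\) is regular or singular, so \(v_q(g)\le v_q(k)+\beta_q(g)\). Therefore
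\[
\den(m)\le\den(g)=\frac kg\cdot\frac{g}{\gcd(g,k)}\le M\prod_{q\le R}q^{\beta_q(g)}.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:mean}
There is an absolute constant \(C_2\) such that
\[
\Exp\log\den(X)=\sum_{q^j\mid k}\Prob(q^j\nmid X)\log q\le C_2\log M.
\]
The sum is over the prime powers dividing \(k\).
\end{proposition}

\begin{proof}
The equality holds because \(v_q(\den(m))\) is the number of powers of \(q\) that divide \(k\) and do not divide \(m\). The random frequency is always a multiple of a minimal frequency \(g\), and \(\beta_q(g)\le\beta_q(X)\). By \eqref{eq:denbound},
\[
\log\den(X)\le\log M+\sum_{q\le R}\beta_q(X)\log q.
\]
The event \(\beta_q(X)\ge i\) is empty unless \(N\) is divisible by at least \(i\) singular powers of \(q\), and then it says that the \(i\)th of them divides \(X\). By Lemma~\ref{lem:singular} it has probability at most \(q^{-i}\). Hence \(\Exp\,\beta_q(X)\le 1/(q-1)\). Mertens' estimate \(\sum_{q\le R}(\log q)/(q-1)=\log R+O(1)\) completes the proof.
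\end{proof}

For a prime \(p\) dividing \(k\), put
\[
\varepsilon_p=1-\rho(1/p)=\frac{\lvert S\setminus(S+1/p)\rvert}{k},\qquad w_p=v_p(k)\log p.
\]
Then \(\sum_{p\mid k}w_p=\log k\), and \(\varepsilon_p>0\) by Theorem~\ref{thm:known}(i). By \eqref{eq:rho},
\begin{equation}
\label{eq:defect}
\varepsilon_p=\Exp\bigl(1-\cos(2\pi X/p)\bigr)\le 2\,\Prob(p\nmid X).
\end{equation}
Since \(\Prob(p\nmid X)\le\Prob(p^j\nmid X)\) for \(1\le j\le v_p(k)\), Proposition~\ref{prop:mean} gives
\begin{equation}
\label{eq:total}
\sum_{p\mid k}w_p\varepsilon_p\le 2C_2\log M.
\end{equation}

\begin{corollary}
\label{cor:effective}
One has \(\log k\le 4C_2M\log M\).
\end{corollary}

\begin{proof}
Let \(p\mid k\). The function \(\varphi=1_S-1_{S+1/p}\) is nonzero at exactly \(2k\varepsilon_p>0\) points. By Lemma~\ref{lem:gap},
\[
\sum_\xi\varphi(\xi)e(j\xi)=\bigl(1-e(j/p)\bigr)\hS(j)=0\qquad(0\le j<k/M).
\]
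If \(2k\varepsilon_p\le k/M\), the first \(2k\varepsilon_p\) of these equations form an invertible Vandermonde system in the nonzero values of \(\varphi\), which is impossible. Hence \(\varepsilon_p>1/(2M)\), and \eqref{eq:total} gives the assertion.
\end{proof}

\section{Lattice multitiles of small level}
\label{sec:level}

In this section and the next two, \(\Omega\) is a union of at most \(n\ge 2\) intervals, and \(M=n\). Every fiber is then a union of at most \(n\) runs of consecutive integers. Write the maximal runs of \(A\) as \([a_j,b_j)\cap\Z\). Their endpoints \(a_j,b_j\) are at most \(2n\) distinct integers, and
\begin{equation}
\label{eq:sparse}
f(\xi):=\bigl(1-e(\xi)\bigr)\hA(\xi)=\sum_j\bigl(e(a_j\xi)-e(b_j\xi)\bigr).
\end{equation}
Thus \(f\) is the Fourier transform of the signed measure \(\sigma=\sum_j(\delta_{a_j}-\delta_{b_j})\). It vanishes on all of \(S-S\), including \(0\).

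\begin{proof}[Proof of Theorem~\ref{thm:level}]
Put \(\eta=1/(3\log_2(2n))\). For each prime \(q\mid k\), let \(\gamma_q\) be the largest integer \(j\) with \(0\le j\le v_q(k)\) and \(\Prob(q^j\nmid X)\le\eta\). Put \(d=\prod_qq^{\gamma_q}\), a divisor of \(k\) that does not depend on the fiber \(A\). By Proposition~\ref{prop:mean},
\[
\eta\log(k/d)\le\sum_{q^j\mid k}\Prob(q^j\nmid X)\log q\le C_2\log n.
\]
Hence \(\ell=k/d\) is at most \(n^{C\log n}\).

Let \(T\) be a set of at most \(\log_2(2n)\) prime factors of \(d\), and put \(d_T=\prod_{q\in T}q^{\gamma_q}\). Then \(\Prob(d_T\nmid X)\le 1/3\). For \(\xi\in H_{d_T}\), formula \eqref{eq:rho} gives \(\rho(\xi)\ge 2/3-1/3>0\), so \(\xi\in S-S\) and \(f(\xi)=0\). Therefore the image of \(\sigma\) in \(\Z/d_T\Z\) is zero.

Suppose that the image of \(\sigma\) in \(\Z/d\Z=\prod_q\Z/q^{\gamma_q}\Z\) is not zero. Its support has at most \(2n\) points. As long as more than one point remains, choose a coordinate on which the remaining points do not all agree, and keep the points with the least frequent of the values that occur. Each step at least halves the number of points. After at most \(\log_2(2n)\) steps we obtain a set \(T\) of coordinates and a point of the support that is the only one in its class modulo \(d_T\). The image of \(\sigma\) in \(\Z/d_T\Z\) is nonzero at that class, a contradiction.

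Thus \(f\) vanishes on \(H_d\), so \(\hA\) vanishes on \(H_d\setminus\{0\}\), and \(A\) has \(k/d\) elements in each residue class modulo \(d\). The argument applies to almost every fiber, with the same \(d\). Since \(dh=L/\ell\),
\[
\sum_{j\in\Z}1_\Omega(x+jL/\ell)=\lvert A_x\cap d\Z\rvert=\ell
\]
for almost every \(x\).
\end{proof}

\begin{remark}
\label{rem:levelsharp}
The level cannot in general be smaller than \(n\). The set \(\Omega=\{0,n,\ldots,(n-1)n\}+[0,1)\) has the spectrum \(n^{-2}\{0,\ldots,n-1\}+\Z\). The zeros of its Fourier transform are the nonzero integers and the numbers \(j/n^2\) with \(n\nmid j\). If \(\Omega\) is a multitile by \(\tau^{-1}\Z\), with \(\tau>0\), every nonzero multiple of \(\tau\) is such a zero. If \(\tau\) were not an integer, one of its multiples would have prime order modulo \(1\) and lie in \(n^{-1}\Z\setminus\Z\), which contains no zero. Hence \(\tau\) is an integer, and the level \(n\tau\) is at least \(n\).
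\end{remark}

\section{The denominator of a single frequency}
\label{sec:single}

Proposition~\ref{prop:mean} controls the denominator on average. The differences of endpoints that appear in the next section need not be typical frequencies, so we need a bound for all frequencies. It comes from the small number of terms in \eqref{eq:sparse}.

\begin{lemma}
\label{lem:fewprimes}
Let \(\xi\in\Q/\Z\) have order \(d\), and suppose that \(f(\xi)\neq 0\). There are at most \(\log_2(2n)\) primes \(q\nmid d\) such that \(f(\xi+q^{-j})=0\) for some \(j\ge 1\).
\end{lemma}

\begin{proof}
Put \(\mathcal O=\Z[e(1/d)]\), and consider the Laurent polynomial
\[
F(z)=\sum_i\bigl(e(a_i\xi)z^{a_i}-e(b_i\xi)z^{b_i}\bigr)
\]
with coefficients in \(\mathcal O\). Suppose that \(q\nmid d\) and \(f(\xi+q^{-j})=0\). Then \(F\) vanishes at \(e(q^{-j})\). The monic polynomial \(\Phi_{q^j}\) is irreducible over \(\Q(e(1/d))\), so it divides \(F\) in \(\mathcal O[z,z^{-1}]\). Evaluation at \(z=1\) shows that \(q\) divides \(f(\xi)\) in \(\mathcal O\). The product of any finite set of such primes therefore divides the nonzero algebraic integer \(f(\xi)\), all of whose conjugates have modulus at most \(2n\). Taking norms shows that this product is at most \(2n\).
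\end{proof}

\begin{proposition}
\label{prop:single}
There is an absolute constant \(C_3\) such that every frequency \(m\) satisfies
\[
\log\den(m)\le D:=e^{C_3\sqrt{\log n}}.
\]
\end{proposition}

\begin{proof}
Let \(g\) be a minimal frequency dividing \(m\). By Lemma~\ref{lem:singular}, each factor of the product in \eqref{eq:denbound} is at most \(R=C_1n\log n\). It is therefore enough to show that \(\beta_q(g)>0\) for at most \(e^{O(\sqrt{\log n})}\) primes \(q\).

Put \(y=e^{\sqrt{\log R}}\), and let \(\mathcal Q\) be the set of primes \(q>y\) with \(\beta_q(g)>0\). For each \(q\in\mathcal Q\) choose a singular power \(q^{j_q}\) dividing \(g\). For \(T\subset\mathcal Q\) put
\[
\xi_T=\sum_{q\in T}q^{-j_q}\in H_g.
\]
This element has order \(\prod_{q\in T}q^{j_q}\), and \(f(\xi_{\{q\}})\neq 0\) for every \(q\in\mathcal Q\). Let \(T\subset\mathcal Q\) be maximal subject to the condition that \(f(\xi_{T'})\neq 0\) for every nonempty \(T'\subset T\).

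We first bound \(\lvert T\rvert\). The set
\[
Y=\Bigl\{\sum_{q\in T}x_qq^{-j_q}:x_q\in\Z,\ 0\le x_q<q\Bigr\}\subset H_g
\]
has \(\prod_{q\in T}q\) elements. The difference of two distinct elements of \(Y\) has the same order as \(\xi_{T'}\), for some nonempty \(T'\subset T\). It is thus not a zero of \(\hA\), and it does not lie in \(S-S\). Hence the translates of \(S\) by the elements of \(Y\) are pairwise disjoint, and \(S\) has at most \(g/\lvert Y\rvert\) points in each coset of \(H_g\). Proposition~\ref{prop:dense} and \eqref{eq:density} give
\[
1/R\le\Prob(g\mid X)\le 1/\lvert Y\rvert\le y^{-\lvert T\rvert}.
\]
Therefore \(\lvert T\rvert\le\sqrt{\log R}\).

By maximality, each \(q\in\mathcal Q\setminus T\) satisfies \(f(\xi_{T'}+q^{-j_q})=0\) for some \(T'\subset T\). This \(T'\) is nonempty, so \(f(\xi_{T'})\neq 0\). By Lemma~\ref{lem:fewprimes}, each \(T'\) accounts for at most \(\log_2(2n)\) primes. The number of primes with \(\beta_q(g)>0\) is consequently at most
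\[
y+\lvert T\rvert+2^{\lvert T\rvert}\log_2(2n)=e^{O(\sqrt{\log n})}.\qedhere
\]
\end{proof}

\section{Matchings of endpoints}
\label{sec:endpoints}

For a prime \(p\mid k\), call \(\{b_i,a_j\}\) a \emph{\(p\)-pair} when \(b_i-a_j\) is a frequency not divisible by \(p\). The next lemma shows that the closer \(S\) is to being invariant under rotation by \(1/p\), the more endpoints are needed to break the invariance. The operator \(V\) in its proof is the discrete counterpart of the boundary unitary used in \cite{shi} and \cite[Section~3]{bell-four}. The last step combines K\H{o}nig's theorem with the uncertainty principle in the form of Donoho and Stark \cite{donoho-stark}.

\begin{lemma}
\label{lem:matching}
For every prime \(p\mid k\) there are at least \(1/(2\varepsilon_p)\) pairwise disjoint \(p\)-pairs.
\end{lemma}

\begin{proof}
For \(s\in\R/\Z\) let \(\phi_s=k^{-1/2}(e(as))_{a\in A}\). The vectors \(\phi_s\), \(s\in S\), form an orthonormal basis of \(\C^A\). Define a unitary operator \(V\) by \(V\phi_s=e(s)\phi_s\) for \(s\in S\). Its matrix is
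\[
V(a,a')=k^{-1}\hS(a+1-a'),\qquad a,a'\in A.
\]
If \(a+1\in A\), then \(V(a,a+1)=1\), and by unitarity the other entries of that row and of that column vanish. Every remaining nonzero entry therefore lies in a row \(a=b_i-1\) and a column \(a'=a_j\).

Put \(\theta=1/p\), let \(U\) be multiplication by \(e(a\theta)\), and set \(\Delta=VU-e(\theta)UV\). Then
\[
\Delta(a,a')=V(a,a')\bigl(e(a'\theta)-e((a+1)\theta)\bigr).
\]
Thus the nonzero entries of \(\Delta\) are exactly those in the positions \((b_i-1,a_j)\) with \(\{b_i,a_j\}\) a \(p\)-pair. Moreover \(\Delta\neq 0\). Otherwise \(V\) and \(e(\theta)V\) would be unitarily equivalent, and their eigenvalues would give \(S+\theta=S\).

We have \(U\phi_s=\phi_{s+\theta}\). If \(s\) and \(s+\theta\) both lie in \(S\), this gives \(\Delta\phi_s=0\) and \(\Delta^*\phi_{s+\theta}=0\). Let \(Q\) and \(Q'\) be the orthogonal projections onto the spans of the \(\phi_s\), \(s\in S\), with \(s+\theta\notin S\) and with \(s-\theta\notin S\), respectively. Then \(\Delta=Q'\Delta Q\). Each of the two projections has rank \(k\varepsilon_p\), and each has all its diagonal entries equal to \(\varepsilon_p\), because every entry of \(\phi_s\) has modulus \(k^{-1/2}\).

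Let \(\kappa\) be the largest number of pairwise disjoint \(p\)-pairs. By K\H{o}nig's theorem, the nonzero entries of \(\Delta\) are covered by \(\kappa_1\) columns and \(\kappa_2\) rows, with \(\kappa_1+\kappa_2=\kappa\). Let \(P\) and \(P'\) be the coordinate projections onto these columns and these rows. Then \((I-P')\Delta(I-P)=0\), and so
\[
\Delta=Q'P'\Delta Q+Q'(I-P')\Delta PQ.
\]
In the operator norm, \(\lVert PQ\rVert^2\le\tr(PQP)=\kappa_1\varepsilon_p\), and likewise \(\lVert Q'P'\rVert^2\le\kappa_2\varepsilon_p\). Taking norms in the last display and dividing by \(\lVert\Delta\rVert\) gives
\[
1\le\sqrt{\kappa_2\varepsilon_p}+\sqrt{\kappa_1\varepsilon_p}\le\sqrt{2\kappa\varepsilon_p}.\qedhere
\]
\end{proof}

By Proposition~\ref{prop:single}, the two members of a \(p\)-pair are congruent modulo almost all the prime factors of \(k\). This limits the total number of pairs. The following lemma is a variant of the edge-isoperimetric inequality for the cube, and it is proved by the usual chain rule for entropy.

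\begin{lemma}
\label{lem:entropy}
Let \(Z\) be a nonempty finite set of integers, let \(\mathcal P\) be a finite set of primes, and let \(W\ge 1\). For each \(p\in\mathcal P\) let \(\mathcal M_p\) be a family of pairwise disjoint two-element subsets of \(Z\). Suppose that for every \(\{z,z'\}\in\mathcal M_p\), the set of primes in \(\mathcal P\) not dividing \(z-z'\) contains \(p\) and has at most \(W\) elements. Then
\[
\sum_{p\in\mathcal P}\lvert\mathcal M_p\rvert\le\tfrac12W\lvert Z\rvert\log_2\lvert Z\rvert.
\]
\end{lemma}

\begin{proof}
Fix an ordering of \(\mathcal P\). Let \(\mathcal M_p'\) consist of the pairs in \(\mathcal M_p\) for which \(p\) is the first prime not dividing the difference. Let \(\zeta\) be uniformly distributed on \(Z\), and let \(\mathrm H\) denote entropy in bits. The chain rule gives
\[
\sum_{p\in\mathcal P}\mathrm H\bigl(\zeta\bmod p\bigm|\zeta\bmod q\text{ for all }q\text{ before }p\bigr)\le\mathrm H(\zeta)=\log_2\lvert Z\rvert.
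\]
To estimate the term indexed by \(p\), partition \(Z\) into the pairs of \(\mathcal M_p'\) and singletons. The cell containing \(\zeta\) determines \(\zeta\) modulo every earlier prime, so conditioning on the cell can only lower the term. On each pair, \(\zeta\bmod p\) takes two equally likely values. The term is therefore at least \(2\lvert\mathcal M_p'\rvert/\lvert Z\rvert\), and
\[
\sum_{p\in\mathcal P}\lvert\mathcal M_p'\rvert\le\tfrac12\lvert Z\rvert\log_2\lvert Z\rvert.
\]
For a uniformly random ordering, each pair of \(\mathcal M_p\) belongs to \(\mathcal M_p'\) with probability at least \(1/W\). Taking expectations proves the lemma.
\end{proof}

\begin{corollary}
\label{cor:inverse}
With \(D\) as in Proposition~\ref{prop:single},
\[
\sum_{p\mid k}\frac1{\varepsilon_p}\le 4Dn\log_2(2n).
\]
\end{corollary}

\begin{proof}
The prime factors of \(k\) that do not divide a frequency \(m\) all divide \(\den(m)\), so there are at most \(\log_2\den(m)\le 2D\) of them. Apply Lemma~\ref{lem:entropy} to the set of endpoints, the prime factors of \(k\), and the families supplied by Lemma~\ref{lem:matching}, with \(W=2D\).
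\end{proof}

\section{Spectra with long periods}
\label{sec:long}

The set constructed here is a fundamental domain of \(\Z\), so \(\Z\) is one of its spectra. Its intervals are placed so that several disjoint progressions in \(\Z\) can be translated independently without destroying the basis property. The number of intervals is at most the sum of the differences of these progressions, and the period is their least common multiple.

\begin{theorem}
\label{thm:long}
Let \(t\ge 2\), let \(p_1<\cdots<p_t\) be the first \(t\) odd primes, and let \(r\) be the power of two with \(t\le r<2t\). There is a union \(\Omega\) of at most \(2t^2p_t\) intervals, of measure \(1\), which contains an interval of length at least \(1/(2tp_t)\) and has a spectrum with \(k=rp_1\cdots p_t\).
\end{theorem}

\begin{proof}
Put \(m_i=rp_i\), and choose distinct primes \(q_1,\ldots,q_t\) larger than \(m_t\). By the Chinese remainder theorem, for each \(x\in[0,1)\) there is a unique integer \(J(x)\) with \(0\le J(x)<q_1\cdots q_t\) and
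\[
m_iJ(x)\equiv-\lfloor m_ix\rfloor\pmod{q_i},\qquad 1\le i\le t.
\]
The function \(J\) is constant between consecutive points of \(\bigcup_im_i^{-1}\Z\). Hence
\[
\Omega=\{x+J(x):0\le x<1\}
\]
has measure \(1\) and is a union of at most \(\sum_im_i\le 2t^2p_t\) intervals. It contains \([0,1/m_t)\), and \(m_t\le 2tp_t\).

Put \(\alpha_i=m_i/q_i\). These are distinct numbers in \((0,1)\). The progressions \(B_i=i+m_i\Z\), \(1\le i\le t\), are pairwise disjoint, because they lie in distinct classes modulo \(r\). Let \(B_0\) be the complement of their union in \(\Z\), and define
\[
\Lambda=B_0\cup\bigcup_{i=1}^t(B_i+\alpha_i).
\]

Composition with \(x\mapsto x+J(x)\) is a unitary map from \(L^2(\Omega)\) onto \(L^2(\R/\Z)\). It sends the exponential with integer frequency \(j\) to \(e(jx)\), and the exponential with frequency \(j+\alpha_i\) to \(u_i(x)e(jx)\), where
\[
u_i(x)=e\Bigl(\frac{m_ix+m_iJ(x)}{q_i}\Bigr)=e\Bigl(\frac{m_ix-\lfloor m_ix\rfloor}{q_i}\Bigr).
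\]
The function \(u_i\) is unimodular and has period \(1/m_i\). The closed span of the functions \(e(jx)\), \(j\in B_i\), consists of those \(\psi\in L^2(\R/\Z)\) with \(\psi(x+1/m_i)=e(i/m_i)\psi(x)\). Multiplication by \(u_i\) maps this space unitarily onto itself. Thus the functions \(u_i(x)e(jx)\), \(j\in B_i\), form another orthonormal basis of the same space, and \(\Lambda\) is a spectrum of \(\Omega\).

It remains to find the least period. The set \(\Lambda\cap\Z=B_0\) has density \(1-\sum_i1/m_i\ge 2/3\), while the intersection of \(\Lambda\) with any other coset of \(\Z\) has density at most \(1/3\). A period of \(\Lambda\) must therefore be an integer. An integer is a period exactly when it preserves every \(B_i\), that is, when it is divisible by every \(m_i\). The least period is \(\lcm(m_1,\ldots,m_t)=rp_1\cdots p_t\). Since \(L=1\), this number is \(k\).
\end{proof}

\section{Proof of the main theorem}
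\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\Lambda\) be a spectrum of a union of at most \(n\ge 2\) intervals, and use the notation of Sections~\ref{sec:fiber} to~\ref{sec:endpoints}, with \(M=n\). Let \(p\mid k\). By \eqref{eq:defect} there is a frequency \(m\) not divisible by \(p\). Then \(p^{v_p(k)}\) divides \(\den(m)\), and Proposition~\ref{prop:single} gives \(w_p\le D\). The Cauchy--Schwarz inequality, \eqref{eq:total} and Corollary~\ref{cor:inverse} now give
\[
(\log k)^2=\Bigl(\sum_{p\mid k}w_p\Bigr)^2\le\sum_{p\mid k}w_p\varepsilon_p\cdot\sum_{p\mid k}\frac{w_p}{\varepsilon_p}\le 2C_2\log n\cdot 4D^2n\log_2(2n).
\]
Since \(D=e^{C_3\sqrt{\log n}}\), this is the upper bound.

For the lower bound, Chebyshev's estimates give \(p_t\asymp t\log t\) and \(\log(p_1\cdots p_t)\asymp t\log t\). For large \(n\), let \(t\) be the largest integer with \(2t^2p_t\le n\). Then \(t\asymp(n/\log n)^{1/3}\), and Theorem~\ref{thm:long} gives
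\[
\log K(n)\ge\log(p_1\cdots p_t)\ge c\,n^{1/3}(\log n)^{2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
The upper bound is Corollary~\ref{cor:effective}. For large \(M\), let \(t\) be the largest integer with \(2tp_t\le M\), so that \(t\asymp(M/\log M)^{1/2}\). The set of Theorem~\ref{thm:long} has measure \(1\) and contains an interval of length \(1/M\), so it satisfies \eqref{eq:overlap}. Its spectrum has \(\log k\ge\log(p_1\cdots p_t)\ge c\sqrt{M\log M}\).
\end{proof}

\section{Remarks}
\label{sec:remarks}

\begin{remark}
\label{rem:exponents}
The upper and lower bounds do not meet. In Theorem~\ref{thm:main} the exponent of \(n\) lies between \(1/3\) and \(1/2\), and in Theorem~\ref{thm:effective} the exponent of \(M\) lies between \(1/2\) and \(1\). Both gaps appear at the same step. In the construction of Theorem~\ref{thm:long} one has \(\varepsilon_{p_i}=2/(rp_i)\). The bounds for \(\varepsilon_p\) in Corollary~\ref{cor:effective} and Corollary~\ref{cor:inverse} are nearly attained there, but the odd primes contribute much less to \eqref{eq:total} than that inequality allows. We do not know whether some spectrum comes close to equality in both steps. We also do not know whether the level in Theorem~\ref{thm:level} can be bounded by a fixed power of \(n\).
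\end{remark}

\begin{remark}
\label{rem:fuglede}
Nothing here decides Fuglede's conjecture on the line. The results bound the finite problems that stand behind it. Following \cite{bell-few}, let \((\mathrm F_k)\) be the statement that every bounded set with a spectrum made of \(k\) cosets tiles by translations. It is known for \(k\le 7\) \cite[Theorem~C]{bell-few}. By Theorem~\ref{thm:main}, the implication from spectrality to tiling for unions of \(n\) intervals follows from the statements \((\mathrm F_k)\) with \(k\le\exp(n^{1/2+o(1)})\), in place of the doubly exponential range of \cite[Theorem~E]{bell-few}. By Theorem~\ref{thm:effective}, finitely many of them also suffice for all measurable sets satisfying \eqref{eq:overlap} with a given \(M\).
\end{remark}

\end{document}
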